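\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Ph}{{\mathcal P}_h}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Omg}{\Omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\Delta}
\newcommand{\grad}{\nabla}
\newcommand{\pa}{\partial}
\renewcommand{\div}{\nabla\!\cdot}
\newcommand{\uu}{\vec{u}}
\newcommand{\nn}{\vec{n}}
\newcommand{\mm}{\vec{m}}
\newcommand{\ff}{\vec{f}}
\newcommand{\ps}{p_{\mbox{\tiny S}}}
\newcommand{\Dt}{\Delta t}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\uspace}{H^2\cap H^1_0(\Omega,\R^N)}
\newcommand{\ii}{{\rm i}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}

\title[On the Stokes Pressure Estimate]{On the Stokes Pressure Estimate:
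Boundary Curvature and Minimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Liu and Pego proved that in bounded $C^3$ domains the Stokes pressure
satisfies $\|\grad\ps\|^2\le\beta\|\lap\uu\|^2+C\|\grad\uu\|^2$ for every
$\beta>\frac12$. We settle the endpoint and find the regularity that the
estimate requires. In a $C^{2,1}$ domain, $\beta=\frac12$ is admissible if and
only if, at each boundary point, the sum of the principal curvatures is at most
three times the smallest one. This follows from an inequality whose first two
coefficients are both optimal. The estimate with $\beta>\frac12$ holds in all
$C^{1,\omega}$ domains if and only if $\int_0^1(\omega(t)/t)^2\,dt<\infty$. In
the H\"older scale this means $C^{1,\alpha}$ with $\alpha>\frac12$.
Unconditional stability of time stepping with explicit pressure follows in
these domains.
\end{abstract}

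\maketitle

\section{Introduction}\label{S.intro}

Let $\Omg\subset\R^N$, $N\ge2$, be a bounded connected domain with boundary
$\Gam$. A viscous incompressible fluid that fills $\Omg$ and adheres to $\Gam$
is governed by
\begin{equation}\label{NSE}
\pa_t\uu+\uu\cdot\grad\uu+\grad p=\nu\lap\uu+\ff,\qquad
\div\uu=0,\qquad \uu|_\Gam=0 .
\end{equation}
Write $\PP$ for the Helmholtz projection, so that $I-\PP$ is the
$L^2$-orthogonal projection onto $\grad H^1(\Omg)$. The pressure in \eqref{NSE}
splits as $\grad p=(I-\PP)(\ff-\uu\cdot\grad\uu)+\nu\grad\ps$, where the
\emph{Stokes pressure} $\ps=\ps(\uu)$ is the function of mean zero with
\begin{equation}\label{psdef}
\grad\ps=(I-\PP)\lap\uu-\grad\div\uu=(I-\PP)(\lap\uu-\grad\div\uu).
\end{equation}
This definition makes sense for every $\uu\in\uspace$, whatever its divergence.
The right side is also the commutator $(\lap\PP-\PP\lap)\uu$.

With $\|\cdot\|$ the norm in $L^2(\Omg)$, call $\beta$ \emph{admissible} for
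$\Omg$ if there is $C\ge0$ such that
\begin{equation}\label{est}
\|\grad\ps\|^2\le\beta\|\lap\uu\|^2+C\|\grad\uu\|^2
\qquad\mbox{for all }\uu\in\uspace .
\end{equation}
Liu, Liu and Pego \cite{LLPa,LLPb} discovered that every $\beta>\frac23$ is
admissible when $\Gam$ is $C^3$. Because $\beta$ can be taken below $1$, the
pressure can be handled as a perturbation of the viscous term, and can be made
explicit in time-stepping schemes without loss of stability. In \cite{LLP} the
same authors lowered the range to $\beta>\frac12$, again for $C^3$ boundaries,
and showed that $\frac12$ is the constant for a half-space. To our knowledge
this is the strongest form of \eqref{est} in the literature; see \cite{IPZ,HS}
for later applications. In the opposite direction, Cozzi and Pego \cite{CP}
proved that no $\beta<1$ is admissible for a planar domain with a straight
corner.

These results leave two questions. Is $\frac12$ itself admissible in a bounded
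domain? And where, between $C^3$ boundaries and corners, does the estimate
break down? We answer both.

The first answer depends on curvature. Let $\kappa_1\le\dots\le\kappa_{N-1}$ be
the principal curvatures of $\Gam$, signed to be positive for a ball, and put
\begin{equation}\label{mudef}
\mu=\max_\Gam\,(\kappa_1+\dots+\kappa_{N-1}-3\kappa_1),\qquad
\mu_+=\max(\mu,0).
\end{equation}

\begin{theorem}\label{T.main}
Let $\Omg\subset\R^N$ ($N\ge2$) be a bounded connected domain with $C^{2,1}$
boundary. There exists $C\ge0$ such that for all $\uu\in\uspace$,
\begin{equation}\label{sharp}
\|\grad\ps\|^2\le\frac12\|\lap\uu\|^2
+\frac{\mu_+}{2}\|\grad\uu\|\,\|\lap\uu\|+C\|\grad\uu\|^2 .
\end{equation}
In every such domain, neither $\frac12$ nor $\frac12\mu_+$ can be replaced by a
smaller non-negative number, whatever the value of $C$.
\end{theorem}

\begin{corollary}\label{C.end}
For $\Omg$ as in Theorem~\ref{T.main}, the set of admissible $\beta$ is
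$[\frac12,\infty)$ if $\mu\le0$, and $(\frac12,\infty)$ if $\mu>0$. Thus
$\beta=\frac12$ is admissible
\begin{itemize}
\item for $N=2$, if and only if $\Omg$ is convex;
\item for $N=3$, if and only if $\kappa_2\le2\kappa_1$ everywhere on $\Gam$;
\item for $N=4$, if and only if each component of $\Gam$ is a round sphere;
\item for $N\ge5$, in no domain.
\end{itemize}
Moreover, the least constant $C=C_*(\eps)$ in \eqref{est} for
$\beta=\frac12+\eps$ satisfies
\begin{equation}\label{Casym}
\lim_{\eps\downarrow0}\eps\,C_*(\eps)=\frac{\mu_+^2}{16}.
\end{equation}
\end{corollary}

For the second question, let a \emph{modulus} be a continuous, concave,
non-decreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$. We
say $\Gam$ is $C^{1,\omega}$ if $\Omg$ is locally the region above the graph of
a $C^1$ function whose gradient has modulus of continuity at most $C\omega$.
The deciding condition is
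\begin{equation}\label{dini}
\int_0^1\Big(\frac{\omega(t)}{t}\Big)^2dt<\infty .
\end{equation}
For $\omega(t)=t^\alpha$ it holds exactly when $\alpha>\frac12$.

\begin{theorem}\label{T.rough}
Let $N\ge2$ and let $\omega$ be a modulus.
\begin{itemize}
\item[(i)] Suppose \eqref{dini} holds and $\Omg$ is a bounded connected domain
with $C^{1,\omega}$ boundary. Then $\lap:H^2\cap H^1_0\to L^2$ is an
isomorphism, every $\beta>\frac12$ is admissible, and no $\beta<\frac12$ is.
\item[(ii)] If \eqref{dini} fails, there is a bounded connected domain with
$C^{1,\omega}$ boundary for which no $\beta<\infty$ is admissible.
\end{itemize}
\end{theorem}

The regularity assumed in Theorem~\ref{T.main} is also needed, at least in the
plane.

\begin{theorem}\label{T.C2a}
For each $\alpha\in(0,1)$ there is a bounded convex domain in $\R^2$ with
$C^{2,\alpha}$ boundary for which $\beta=\frac12$ is not admissible.
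\end{theorem}

Two ideas behind the proofs come from \cite{LLPb,LLP}: only the tangential part
of the velocity generates Stokes pressure, and the tangential and normal
derivatives of a harmonic function carry nearly equal energy close to $\Gam$.
We put the first into an exact formula that involves just one derivative of the
normal, and we obtain the second from Rellich's identity. Theorem~\ref{T.main}
then comes from expanding the adjoint of the map $\lap\uu\mapsto\grad\ps$ to
the next order.

The $H^2$ theory of the Dirichlet Laplacian at the level of regularity in
Theorem~\ref{T.rough}, including its sharpness, is due to Maz'ya and
Shaposhnikova \cite[Ch.~14]{MS}; see \cite{BG} for the Stokes system. We prove
the parts that we use, but claim no novelty for them. The new point in
Theorem~\ref{T.rough} is that the constant $\frac12$ survives all the way down
to that threshold.

Section~\ref{S.prop} contains the basic identities and the proof of
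Theorem~\ref{T.rough}(i). Theorem~\ref{T.main} and its corollary are proved in
section~\ref{S.curv}, and the counterexamples are built in section~\ref{S.fail}.
Section~\ref{S.stab} treats time discretization.

\section{Properties of the Stokes pressure}\label{S.prop}

In this section $\Gam$ is at least $C^1$. Let $\nn$ be the outward unit normal,
$\Phi(x)$ the distance from $x$ to $\Gam$, and $\ip{\cdot,\cdot}$ the inner
product in $L^2(\Omg)$. Repeated indices are summed. We norm $H^{-1}(\Omg)$ by
\[
\|f\|_{-1}=\sup\{\ip{f,v}: v\in H^1_0(\Omg),\ \|\grad v\|=1\},
\]
so that $\|\lap v\|_{-1}=\|\grad v\|$ for $v\in H^1_0$. Hardy's inequality
$\|v/\Phi\|\le C\|\grad v\|$ on $H^1_0$ gives
\begin{equation}\label{hardy}
\|f\|_{-1}\le C\|\Phi f\| .
\end{equation}
Let $\HH$ be the space of harmonic functions in $H^1(\Omg)$, and $\Ph$ the
orthogonal projection of $L^2(\Omg,\R^N)$ onto $\grad\HH$. Since
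$\lap\uu-\grad\div\uu$ is divergence free, $\ps$ belongs to $\HH$.

\subsection{Estimates for harmonic functions}
Fix smooth cutoffs $\chi_\delta$ that vanish where $\Phi\le\delta$, equal $1$
where $\Phi\ge2\delta$, and satisfy $|\grad^j\chi_\delta|\le C\delta^{-j}$.

\begin{lemma}\label{L.harm}
{\rm(i)} Let $h\in L^2(\Omg)$ be harmonic and let $\eta$ be Lipschitz with
$\eta|_\Gam=0$. Then $\eta h\in H^1_0$ and $\|\grad(\eta h)\|=\|h\grad\eta\|$.
Consequently
\begin{equation}\label{cacc}
\|\Phi\grad h\|\le2\|h\|,\qquad
\|\Phi^2\grad h\|\le4\|\Phi h\|,\qquad
\|\Phi h\|\le2\|h\|_{-1}.
\end{equation}
{\rm(ii)} Let $q\in\HH$ and let $X$ be a Lipschitz vector field with
$X|_\Gam=0$. Then
\begin{equation}\label{rellich}
\int_\Omg|\grad q|^2\,\div X-2\,\pa_iX_j\,\pa_iq\,\pa_jq=0 .
\end{equation}
\end{lemma}

\pf For compactly supported $\eta$, integrate the identity
$|\grad(\eta h)|^2=h^2|\grad\eta|^2+\grad h\cdot\grad(\eta^2h)$. In general use
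$\chi_\delta\eta$, whose gradient is uniformly bounded, and let $\delta\to0$.
The choices $\eta=\Phi$ and $\eta=\Phi^2$ give the first two bounds in
\eqref{cacc}. For the third,
$\|\Phi h\|^2\le\|h\|_{-1}\|\grad(\Phi^2h)\|=2\|h\|_{-1}\|\Phi h\|$.

The integrand in \eqref{rellich} is the divergence of
$|\grad q|^2X-2(X\cdot\grad q)\grad q$. Integrating it against $\chi_\delta$
gives at most $C\int_{\Phi<2\delta}|\grad q|^2$ in absolute value, and this
tends to zero. $\square$

\subsection{Identities for the Stokes pressure}
Suppose $\mm\in C(\bar\Omg,\R^N)$ is locally Lipschitz in $\Omg$ and satisfies
\begin{equation}\label{mhyp}
|\mm|\le1,\qquad \mm|_\Gam=\nn,\qquad
\big\||\grad\mm|\,v\big\|\le C\|v\|_{H^1}\quad\mbox{for all }v\in H^1(\Omg).
\end{equation}
Set $\Pi=\mm\mm^t$, and define the vector field $R(\uu)$ by
\begin{equation}\label{Rdef}
R_i(\uu)=\pa_k\Pi_{ij}\,\pa_ku_j-\pa_k\Pi_{kj}\,\pa_iu_j
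+\pa_i\Pi_{kj}\,\pa_ku_j .
\end{equation}
Note that $|R(\uu)|\le C_N|\grad\mm|\,|\grad\uu|$ pointwise.

\begin{lemma}\label{L.rep}
Under \eqref{mhyp}, for every $\uu\in\uspace$,
\begin{equation}\label{rep}
\grad\ps=\Ph\big((I-\Pi)\lap\uu-R(\uu)\big).
\end{equation}
\end{lemma}

\pf By \eqref{mhyp} and the density of $C^\infty(\bar\Omg)$ in $H^1$,
multiplication by $m_i$ is bounded on $H^1$ and multiplies traces by $n_i$.
Hence $M_{ik}:=\Pi_{ij}\pa_ku_j$ lies in $H^1$. Since $\uu$ vanishes on $\Gam$,
the trace of $\pa_ku_j$ has the form $a_jn_k$. So on $\Gam$ we have
$M_{ik}=(a_jn_j)n_in_k$ and $\div\uu=a_jn_j$. It follows that
\[
A_{ik}:=M_{ik}-M_{ki}\in H^1_0,\qquad d:=\div\uu-M_{kk}\in H^1_0 .
\]
The product rule gives
$\pa_kA_{ik}+\pa_iM_{kk}=(\Pi\lap\uu)_i+R_i(\uu)$, that is,
\[
\pa_i\div\uu=(\Pi\lap\uu)_i+R_i(\uu)+\pa_id-\pa_kA_{ik}.
\]
Let $q\in\HH$. Then $\ip{\grad d,\grad q}=0$ because $q$ is harmonic. Also
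$\ip{\pa_kA_{ik},\pa_iq}=0$, as one sees by approximating $A$ in $H^1$ by
compactly supported antisymmetric fields. Since
$\grad\ps=\Ph(\lap\uu-\grad\div\uu)$, this proves \eqref{rep}. $\square$

We also record a consequence of \eqref{psdef} alone. For
$\psi\in H^2\cap H^1_0(\Omg)$, the choice $\uu=\psi e_i$ gives
\begin{equation}\label{hess}
\|\grad\pa_i\psi\|\le\|\lap\psi\|+\|\grad\ps(\psi e_i)\| .
\end{equation}
Neither \eqref{rep} nor \eqref{hess} uses connectedness of the domain.

\subsection{Proof of Theorem~\ref{T.rough}(i)}
Condition \eqref{dini} enters only through the next lemma, which is proved in
the appendix.

\begin{lemma}\label{L.rho}
Let $\Gam$ be $C^{1,\omega}$ and assume \eqref{dini}. There exist $t_0>0$, a
function $\rho\in C^\infty(\Omg)\cap C^1(\bar\Omg)$, and a vector field
$\mm\in C^\infty(\Omg)\cap C(\bar\Omg)$ with these properties.
\begin{itemize}
\item[(a)] $C^{-1}\Phi\le\rho\le C\Phi$, $|\grad^2\rho|\le C\omega(\Phi)/\Phi$,
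and $\grad\rho=-\nn$ on $\Gam$.
\item[(b)] $|\mm|\le1$. Where $\rho\le t_0$ we have $\grad\rho\ne0$ and
$\mm=-\grad\rho/|\grad\rho|$.
\item[(c)] Put $\Omg^t=\{x\in\Omg:\rho(x)>t\}$. For each $\eps>0$ there is
$C_\eps$ such that for all $t\in[0,t_0]$ and $v\in H^1(\Omg^t)$,
\[
\big\||\grad\mm|\,v\big\|_{L^2(\Omg^t)}\le
\eps\|\grad v\|_{L^2(\Omg^t)}+C_\eps\|v\|_{L^2(\Omg^t)} .
\]
\end{itemize}
\end{lemma}

We begin with $H^2$ regularity. Given $f\in L^2(\Omg)$ and $0<t\le t_0$, let
$\psi_t\in H^2\cap H^1_0(\Omg^t)$ solve $\lap\psi_t=f$ in the smooth open set
$\Omg^t$. The outward normal of $\Omg^t$ is $\mm$. Using \eqref{hess},
\eqref{rep} and (c) in $\Omg^t$, we get
\[
\|\grad^2\psi_t\|\le C_N\big(\|f\|+\eps\|\grad^2\psi_t\|
+C_\eps\|\grad\psi_t\|\big),
\]
with all norms over $\Omg^t$. Since $\|\grad\psi_t\|\le C\|f\|$, a small $\eps$
gives $\|\grad^2\psi_t\|\le C\|f\|$ uniformly in $t$. Extended by zero, the
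$\psi_t$ converge weakly in $H^1_0(\Omg)$ to the solution $\psi$ of
$\lap\psi=f$. Therefore $\psi\in H^2(\Omg)$ and $\|\grad^2\psi\|\le C\|f\|$.

We may now define a bounded operator $\TT$ on $L^2(\Omg,\R^N)$ by
\begin{equation}\label{Tdef}
\TT\lap\uu=\grad\ps(\uu).
\end{equation}

\medskip\noindent{\bf Claim:} The operator $\TT\TT^*-\frac12\Ph$ is compact.

\medskip\noindent{\bf Proof of claim:}
By (c), $\|R(\uu)\|\le\eps\|\lap\uu\|+C_\eps\|\grad\uu\|$ for every $\eps>0$.
So the map $\lap\uu\mapsto R(\uu)$ is compact. By \eqref{rep}, $\TT\TT^*$
differs from $\Ph(I-\Pi)^2\Ph$ by a compact operator.

Apply \eqref{rellich} with $X=\rho\grad\rho$. By (a), $\grad X$ extends
continuously to $\bar\Omg$ with boundary value $\nn\nn^t$. Adding half of
\eqref{rellich} to the integral of
$|(I-\Pi)\grad q|^2-\frac12|\grad q|^2$ and taking the sign that cancels the
boundary values, we find
\[
\|(I-\Pi)\grad q\|^2-\tfrac12\|\grad q\|^2=\ip{B\grad q,\grad q},
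\qquad q\in\HH,
\]
where
\[
B=(I-\Pi)^2-\tfrac12I-\tfrac12(\div X)I+\grad X
\]
is symmetric, continuous on $\bar\Omg$, and zero on $\Gam$. Interior estimates
for harmonic functions show that $\chi_\delta B\Ph$ is compact, and it
converges in norm to $B\Ph$. Thus
$\Ph(I-\Pi)^2\Ph-\frac12\Ph=\Ph B\Ph$ is compact. This proves the claim.

\medskip
Suppose some $\beta>\frac12$ is not admissible. Then there are $\uu_j$ such
that $f_j=\lap\uu_j$ and $g_j=\TT f_j$ satisfy $\|f_j\|=1$ and
$\|g_j\|^2>\beta+j\|\grad\uu_j\|^2$. Hence $\|\grad\uu_j\|\to0$, and $f_j$ and
$g_j$ tend weakly to zero. The claim gives
\[
\|g_j\|^4=\ip{f_j,\TT^*g_j}^2\le\|\TT^*g_j\|^2=\tfrac12\|g_j\|^2+o(1),
\]
which contradicts $\|g_j\|^2>\beta$.

For the converse, take an orthonormal sequence $g_j$ in $\grad\HH$ and solve
$\lap\uu_j=\TT^*g_j$. The claim gives $\|\lap\uu_j\|^2\to\frac12$, and
$\|\grad\uu_j\|\to0$ because $\lap\uu_j$ tends weakly to zero. Moreover
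$\|\grad\ps(\uu_j)\|\ge\ip{\TT\TT^*g_j,g_j}\to\frac12$. So \eqref{est} forces
$\frac14\le\frac12\beta$. $\square$

\section{The effect of boundary curvature}\label{S.curv}

Throughout this section $\Gam$ is $C^{2,1}$. In a collar $\{\Phi\le s_0\}$ the
nearest-point projection $\pi$ onto $\Gam$ is $C^{1,1}$ and
$\grad\Phi=-\nn\circ\pi$, so $\Phi$ is $C^{2,1}$ there. We now choose
$\rho=\vartheta(\Phi)$, where $\vartheta$ is smooth, $0\le\vartheta'\le1$,
$\vartheta(t)=t$ near $0$, and $\vartheta$ is constant for $t\ge s_0$. Put
\[
\mm=-\grad\rho,\qquad \Pi=\mm\mm^t,\qquad S=\grad\mm,\qquad K={\rm tr}\,S .
\]
Then \eqref{mhyp} holds, and $S$ is symmetric and Lipschitz. Near $\Gam$ we have
$|\mm|=1$ and $S\mm=0$. On $\Gam$, the eigenvalues of $S$ on the tangent space
are $\kappa_1,\dots,\kappa_{N-1}$. Lower-order terms will be measured by
\[
\Lambda=\Lambda(q):=\|\Phi\grad q\|,\qquad q\in\HH .
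\]
By \eqref{cacc}, $\|\Phi^2\grad^2q\|\le4\Lambda$.

\subsection{Estimates of lower order}

\begin{lemma}\label{L.pair}
If $h\in L^2(\Omg)$ is harmonic and $Z\in H^1(\Omg)$, then
\[
|\ip{h,Z}|\le C\|\Phi h\|\,\|Z\|_{H^1}.
\]
\end{lemma}

\pf For $Z\in H^1_0$ this is \eqref{hardy}, so we may assume $Z\in\HH$. Since
$\Phi\grad^2Z\in L^2$, we have $\chi_\delta\rho^2Z\to\rho^2Z$ in $H^2$. Hence
\[
0=\ip{h,\lap(\rho^2Z)}
=\ip{h,\,2|\grad\rho|^2Z+2\rho Z\lap\rho+4\rho\grad\rho\cdot\grad Z}.
\]
The result follows because $|1-|\grad\rho|^2|\le C\Phi$ and $\rho\le\Phi$.
$\square$

The norm $\|\grad\uu\|$ alone does not control $\Lambda(\ps)$. The next lemma
shows that it does once we add a small multiple of the distance from $\lap\uu$
to the harmonic fields.

\begin{lemma}\label{L.low}
For each $\delta>0$ there is $C_\delta$ such that for all $\uu\in\uspace$ and
all harmonic $Y\in L^2(\Omg,\R^N)$,
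\[
\Lambda(\ps)\le\delta\|\lap\uu-Y\|+C_\delta\|\grad\uu\| .
\]
\end{lemma}

\pf Write $\lap\uu=h+w$, where $h\in L^2$ is harmonic and $w$ is orthogonal to
all harmonic fields in $L^2$. Then $\|w\|\le\|\lap\uu-Y\|$. Let $\phi$ solve
$-\lap\phi=\ps$ with $\nn\cdot\grad\phi=0$ on $\Gam$ and
$\|\phi\|_{H^2}\le C\|\ps\|$. Split $\grad\phi=Z_0+Z$, with $Z_0\in H^1_0$ and
$Z$ harmonic. Then
\[
\|\ps\|^2=\ip{\lap\uu-\grad\div\uu,\grad\phi}
=\ip{h,Z}-\ip{\grad\uu,\grad Z_0}-\ip{\div\uu,\ps}.
\]
By Lemma~\ref{L.pair} and \eqref{cacc},
$\Lambda(\ps)\le2\|\ps\|\le C(\|h\|_{-1}+\|\grad\uu\|)$.

Since $\|\grad\uu\|=\|h+w\|_{-1}$, it remains to prove that for each $\delta>0$,
\[
\|h\|_{-1}\le\delta\|w\|+C_\delta\|h+w\|_{-1}.
\]
If this fails, there are pairs $(h_j,w_j)$ as above with $\|h_j\|_{-1}=1$,
$\|w_j\|\le1/\delta$ and $\|h_j+w_j\|_{-1}\to0$. Along a subsequence,
$w_j\to w$ weakly in $L^2$ and strongly in $H^{-1}$. Then $h_j\to-w$ in
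$H^{-1}$, so $w$ is harmonic and $\|w\|_{-1}=1$. But $w$ is orthogonal to all
harmonic fields, hence to itself. This is a contradiction. $\square$

\subsection{Expansion of the adjoint}
For $q\in\HH$, and with $\TT$ as in \eqref{Tdef}, define
\begin{equation}\label{VWD}
V=(I-\Pi)\grad q,\qquad W=\TT^*\grad q,\qquad D=W-V .
\end{equation}

\begin{lemma}\label{L.exp}
The field $W$ is harmonic, $\|D\|\le C\Lambda$, and
\begin{equation}\label{expansion}
\|W\|^2-\tfrac12\|\grad q\|^2
=\int_\Omg\rho\,\big(K|V|^2-3\,SV\cdot V\big)+O(\Lambda^2).
\end{equation}
\end{lemma}

\pf If $\uu$ has compact support then $\ps(\uu)=0$, so $\ip{W,\lap\uu}=0$.
Hence $W$ is harmonic. By \eqref{rep},
\begin{equation}\label{Deq}
\ip{D,\lap\uu}=-\ip{R(\uu),\grad q}\qquad\mbox{for all }\uu\in\uspace .
\end{equation}
Since $\|R(\uu)\|\le C\|\grad\uu\|$, the right side equals
$-\ip{\grad D',\grad\uu}=\ip{D',\lap\uu}$ for some $D'\in H^1_0$. As $\lap\uu$
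is arbitrary in $L^2$, we get $D=D'\in H^1_0$. Next, $\grad\Pi$ is Lipschitz, so
$\|R(\uu)\|_{H^1}\le C\|\lap\uu\|$. Applying Lemma~\ref{L.pair} to the
components of $\grad q$ in \eqref{Deq} yields $\|D\|\le C\Lambda$.

Because $\|W\|^2=\|V\|^2+2\ip{V,D}+\|D\|^2$, formula \eqref{expansion} follows
from the two claims below. In proving them we use freely that the integral of
$|\grad q|^2$ over $\{\Phi\ge c\}$ is $O(\Lambda^2)$.

\medskip\noindent{\bf Claim 1:}
$\|V\|^2-\frac12\|\grad q\|^2=\int_\Omg\rho\,(K|V|^2-SV\cdot V)+O(\Lambda^2)$.

\medskip\noindent{\bf Claim 2:}
$\ip{V,D}=-\int_\Omg\rho\,SV\cdot V+O(\Lambda^2)$.

\medskip\noindent{\bf Proof of claim 1:}
Take $X=(\rho-\frac12\rho^2K)\mm$ in \eqref{rellich}. Near $\Gam$,
\[
\grad X=-(1-\rho K)\Pi+\rho S+O(\rho^2),\qquad \div X=-1+2\rho K+O(\rho^2),
\]
and also $|\grad q|^2=|V|^2+(\mm\cdot\grad q)^2$ and
$S\grad q\cdot\grad q=SV\cdot V$. So the integrand in \eqref{rellich} is
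\[
|\grad q|^2-2|V|^2+2\rho\,(K|V|^2-SV\cdot V)+O(\Phi^2|\grad q|^2).
\]
Integration gives the claim.

\medskip\noindent{\bf Proof of claim 2:}
Write $F_1\equiv F_2$ if $\|F_1-F_2\|_{-1}\le C\Lambda$. By \eqref{hardy},
$F\equiv0$ whenever $|F|\le C(|\grad q|+\Phi|\grad^2q|)$. If
$\|F\|\le C\Lambda$, then $F\equiv0$ and $\pa_kF\equiv0$. Multiplication by a
fixed Lipschitz function preserves the relation.

Since $W$ and $\grad q$ are harmonic, $\lap D=\lap(\Pi\grad q)$. Using
$\pa_k\Pi_{ij}=S_{ik}m_j+m_iS_{jk}$ and $\lap\Pi\in L^\infty$, we get
\[
\lap D\equiv2\,(\pa_k\Pi)\,\pa_k\grad q
=2S(\grad^2q)\mm+2(S:\grad^2q)\,\mm .
\]
Let $Y=\rho\grad q$. Then $Y\in H^1_0$, $\|Y\|\le\Lambda$, and
$\lap Y=-2(\grad^2q)\mm-K\grad q$. Hence
\[
\lap(SY)=\pa_k\big((\pa_kS)Y\big)+(\pa_kS)\pa_kY+S\lap Y
\equiv-2S(\grad^2q)\mm .
\]
Thus $F:=D+SY\in H^1_0$ satisfies $\|F\|\le C\Lambda$ and
$\lap F\equiv2(S:\grad^2q)\,\mm$.

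The leading part of $\lap F$ is normal, and we remove it by projection. The
field $E=(I-\Pi)F\in H^1_0$ satisfies
\[
\lap E=(I-\Pi)\lap F-2\pa_k\big((\pa_k\Pi)F\big)+(\lap\Pi)F\equiv0,
\]
because $(I-\Pi)\mm$ vanishes near $\Gam$. So $\|\grad E\|\le C\Lambda$, and
\eqref{hardy} gives $|\ip{\grad q,E}|\le C\Lambda^2$. Finally,
\[
\ip{V,D}=\ip{\grad q,E}-\ip{V,SY},
\]
and $V\cdot SY=\rho\,SV\cdot V$ near $\Gam$. This proves the claim, and with it
the lemma. $\square$

\subsection{Proof of \eqref{sharp}}
Given $\uu$, take $q=\ps(\uu)$ in \eqref{VWD} and set $z=\lap\uu-2W$. By the
definition of $W$ we have $\ip{\lap\uu,W}=\|\grad\ps\|^2$. Expanding $\|z\|^2$
gives the identity
\begin{equation}\label{square}
\|\grad\ps\|^2+\tfrac12\|z\|^2
=\tfrac12\|\lap\uu\|^2+2\big(\|W\|^2-\tfrac12\|\grad\ps\|^2\big).
\end{equation}

Near $\Gam$, the vector $V(x)$ is tangent to $\Gam$ at $\pi(x)$, and
$S(x)=S(\pi(x))+O(\Phi)$. Therefore
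$K|V|^2-3SV\cdot V\le(\mu_++C\Phi)|V|^2$ in all of $\Omg$. Also
$|V|^2\le|W|^2+2|V||D|$. So Lemma~\ref{L.exp} yields
\begin{equation}\label{Wup}
\|W\|^2-\tfrac12\|\grad\ps\|^2\le\mu_+\int_\Omg\rho|W|^2+C\Lambda^2 .
\end{equation}
Since $W$ is harmonic and $|\grad\rho|\le1$, Lemma~\ref{L.harm}(i) shows that
$\rho W\in H^1_0$ and
\[
\|\grad(\rho W)\|\le\|W\|\le\tfrac12\big(\|\lap\uu\|+\|z\|\big).
\]
Moreover $\|\rho W\|\le\|\rho V\|+\|\rho D\|\le C\Lambda$. Hence
\[
2\int_\Omg\rho|W|^2=\ip{\lap\uu-z,\rho W}
\le\tfrac12\|\grad\uu\|\big(\|\lap\uu\|+\|z\|\big)+C\Lambda\|z\| .
\]
Combining this with \eqref{square} and \eqref{Wup}, we obtain
\[
\|\grad\ps\|^2+\tfrac12\|z\|^2\le\tfrac12\|\lap\uu\|^2
+\tfrac12\mu_+\|\grad\uu\|\,\|\lap\uu\|
+C\|z\|\big(\|\grad\uu\|+\Lambda\big)+C\Lambda^2 .
\]
Lemma~\ref{L.low}, applied to the harmonic field $2W$, gives
$\Lambda\le\delta\|z\|+C_\delta\|\grad\uu\|$. For small $\delta$, the last two
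terms above are then at most $\frac12\|z\|^2+C\|\grad\uu\|^2$. This proves
\eqref{sharp}. $\square$

\subsection{Optimality}
If \eqref{sharp} held with a leading coefficient below $\frac12$, Young's
inequality would make some $\beta<\frac12$ admissible. Theorem~\ref{T.rough}(i)
excludes this. For the second coefficient we may assume $\mu>0$, and we use the
following test fields.

\begin{lemma}\label{L.test}
Suppose $0<\gamma<\frac12\mu$. There are constants $a,b>0$ with $a/b>\gamma$,
and nonzero fields $\uu_r\in\uspace$ defined for all small $r>0$, such that as
$r\to0$,
\begin{equation}\label{test}
\frac{\|\grad\ps(\uu_r)\|^2}{\|\lap\uu_r\|^2}\ge\frac12+(a+o(1))\,r,
\qquad
\frac{\|\grad\uu_r\|}{\|\lap\uu_r\|}\le(b+o(1))\,r .
\end{equation}
\end{lemma}

\pf Choose coordinates $x=(x',x_N)$ so that the maximum in \eqref{mudef} is
attained at $0$, $\nn(0)=-e_N$, and $S(0)e_1=\kappa_1e_1$. We write $\grad'$ for
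the gradient in $x'$, regarded as a vector in $\R^N$ with last component zero.

Fix an integer $k\ge2$. Let $\Psi$ be a nonzero multiple of the derivative
$\pa_1^k$ of the fundamental solution of $\lap$ with pole at $-e_N$, and let
$Q=\pa_N\Psi$. Then $|\grad^j\Psi|\le C|x+e_N|^{2-N-k-j}$ for $j\le2$. For
$x_N\ge0$, the Fourier transform of $Q$ in $x'$ is a constant multiple of
$\xi_1^ke^{-|\xi|(1+x_N)}$.

Let $\mathbb E$ denote the mean with respect to the probability density on
$\R^{N-1}$ proportional to $\xi_1^{2k}e^{-2|\xi|}$. After normalizing $\Psi$,
Plancherel's theorem gives the following integrals over the half-space
$\{x_N>0\}$:
\begin{align*}
I_0&:=\int|\grad'Q|^2=\tfrac12\int|\grad Q|^2=\tfrac12\,\mathbb E|\xi|,\\
I_1&:=\int x_N\big(K(0)|\grad'Q|^2-3S(0)\grad'Q\cdot\grad'Q\big)
=\tfrac14\,\mathbb E\Big(K(0)-3\frac{S(0)\xi\cdot\xi}{|\xi|^2}\Big),\\
I_2&:=\tfrac14\int|\grad(x_N\grad'\Psi)|^2=\tfrac18\,\mathbb E|\xi|^{-1}.
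\end{align*}
Set $a=I_1/(2I_0)$ and $b=(I_2/I_0)^{1/2}$. In polar coordinates one finds
$\mathbb E|\xi|=M/2$ and $\mathbb E|\xi|^{-1}=2/(M-1)$, where $M=2k+N-1$. The
distribution of $\xi/|\xi|$ concentrates at $\pm e_1$ as $k\to\infty$.
Therefore
\[
\frac ab=\frac{I_1}{2\sqrt{I_0I_2}}\longrightarrow
\frac{K(0)-3\kappa_1}{2}=\frac\mu2\qquad(k\to\infty).
\]
Fix $k$ so that $a/b>\gamma$.

Let $q_r(x)=Q(x/r)$. For small $r$, the point $-re_N$ lies outside $\Omg$ at
distance $r$. So $q_r\in\HH$, and $|x+re_N|\ge\frac13(|x|+r)$ for $x\in\Omg$.
Define $V_r,W_r,D_r$ from $q_r$ by \eqref{VWD}. We have $\rho\le\Phi\le|x|$ and
$|\mm+e_N|\le C|x|$ in $\Omg$, and $\rho(rx)/r\to x_N$ when $x_N>0$. Rescaling
and dominated convergence now give $\Lambda(q_r)^2=O(r^N)$ and
\begin{gather*}
\|\grad q_r\|^2=r^{N-2}(2I_0+o(1)),\\
\int_\Omg\rho\,(K|V_r|^2-3SV_r\cdot V_r)=r^{N-1}(I_1+o(1)).
\end{gather*}
By Lemma~\ref{L.exp},
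\begin{equation}\label{Wr}
\frac{\|W_r\|^2}{\|\grad q_r\|^2}=\frac12+(a+o(1))\,r,\qquad
\|W_r\|^2=r^{N-2}(I_0+o(1)).
\end{equation}
Define $\uu_r\in H^2\cap H^1_0$ by $\lap\uu_r=W_r$. Then
$\ip{\grad\ps(\uu_r),\grad q_r}=\|W_r\|^2$. The first inequality in
\eqref{test} follows from \eqref{Wr} and the Cauchy--Schwarz inequality.

For the second, we estimate $\|\grad\uu_r\|=\|W_r\|_{-1}$ by writing
$W_r=\grad'q_r+(V_r-\grad'q_r)+D_r$. The first term is the Laplacian of
$\frac12x_N(\grad'\Psi)(x/r)$, so
\[
\|\grad'q_r\|_{-1}^2\le
\tfrac14\big\|\grad\big(x_N(\grad'\Psi)(x/r)\big)\big\|^2=r^N(I_2+o(1)).
\]
For the second term, \eqref{hardy} gives
$\|V_r-\grad'q_r\|_{-1}\le C\||x|^2\grad q_r\|=O(r^{N/2+1})$. For the third,
the fields $r^{-N/2}\Phi\grad q_r$ are bounded in $L^2$ and concentrate at the
origin, so they tend weakly to zero. The linear map $\Phi\grad q\mapsto D$ is
bounded in $L^2$ by Lemma~\ref{L.exp}. Hence $r^{-N/2}D_r\to0$ weakly in $L^2$,
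and so strongly in $H^{-1}$. Altogether
$\|\grad\uu_r\|^2\le r^N(I_2+o(1))$. With \eqref{Wr} this completes the proof.
$\square$

Suppose \eqref{sharp} held with some $\gamma\in(0,\frac12\mu)$ in place of
$\frac12\mu$. Inserting $\uu_r$ and letting $r\to0$ would give $a\le\gamma b$,
a contradiction. The case $\gamma=0$ is excluded a fortiori. This finishes the
proof of Theorem~\ref{T.main}. $\square$

\subsection{Proof of Corollary~\ref{C.end}}
The description of the admissible set follows from Theorems~\ref{T.main}
and~\ref{T.rough}(i). Young's inequality in \eqref{sharp} gives
$C_*(\eps)\le\mu_+^2/(16\eps)+C$. If $\mu>0$, insert $\uu_r$ with $r=2\eps/a$
into \eqref{est}. By \eqref{test},
\[
\liminf_{\eps\downarrow0}\eps\,C_*(\eps)\ge\frac{a^2}{4b^2}>\frac{\gamma^2}{4}
\qquad\mbox{for every }\gamma\in(0,\tfrac12\mu).
\]
This proves \eqref{Casym}.

It remains to interpret the condition $\mu\le0$. For $N=2$ it reads
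$\kappa_1\ge0$, which for a connected domain is convexity. For $N=3$ it reads
$\kappa_2\le2\kappa_1$. For $N=4$ it says that all principal curvatures agree
at each point, and compact connected umbilic hypersurfaces are spheres. For
$N\ge5$, look at a point of $\Gam$ farthest from the origin. There
$\kappa_1>0$, so $\mu\ge(N-4)\kappa_1>0$. $\square$

\section{Failure of the estimates for rougher boundaries}\label{S.fail}

\subsection{Proof of Theorem~\ref{T.rough}(ii)}
By \eqref{hess}, it is enough to construct a $C^{1,\omega}$ domain and
functions $\psi_j\in H^2\cap H^1_0$ with
\begin{equation}\label{goal}
\|\grad^2\psi_j\|>j\big(\|\lap\psi_j\|+\|\grad\psi_j\|\big).
\end{equation}
We use lacunary oscillations of the boundary, a familiar device in regularity
counterexamples; see for instance \cite{Co}.

\medskip\noindent{\bf Choice of frequencies.}
The following is a standard discretization of a concave modulus. Put
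$\omega_k=\omega(2^{-k})$. Since \eqref{dini} fails, $\sum2^k\omega_k^2=\infty$.
Thus $\omega_k$ decreases to $0$ and $2^k\omega_k$ increases to $\infty$. Let
$k_0=0$, write $\lambda_i=2^{k_i}$ and $a_i=\omega_{k_i}$, and let $k_{i+1}$ be
the least $k>k_i$ such that
\[
\omega_k\le\tfrac12a_i\qquad\mbox{and}\qquad 2^k\omega_k\ge2\lambda_ia_i .
\]
One of these two inequalities fails at $k=k_{i+1}-1$. If the first fails, then
$\omega_k\le4a_{i+1}$ for $k_i\le k<k_{i+1}$. If the second fails, then
$2^k\omega_k\le2\lambda_ia_i$ for these $k$. In either case
\[
\sum_{k_i\le k<k_{i+1}}2^k\omega_k^2\le16(\lambda_ia_i^2+\lambda_{i+1}a_{i+1}^2).
\]
We conclude that
\begin{equation}\label{lac}
\sum_i\lambda_ia_i^2=\infty,\qquad
\sum_ia_i\min(1,\lambda_it)\le4\omega(t)\quad(t>0).
\end{equation}
For the second statement, note that each term is at most $\omega(t)$ by
concavity. The terms at least double while $\lambda_it\le1$, and at least halve
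once $\lambda_it>1$.

\medskip\noindent{\bf One oscillating piece.}
Given $i_0\le i_1$ with $\eta:=2a_{i_0}\le\frac14$, let
\[
F(w)=w+\sum_{i=i_0}^{i_1}a_i\lambda_i^{-1}e^{\ii\lambda_iw},
\qquad{\rm Im}\,w\ge0 .
\]
Then $|F-w|\le\eta$ and $|F'-1|\le\eta$. By \eqref{lac},
$|F'(s)-F'(s')|\le8\omega(|s-s'|)$ for real $s,s'$. So $F$ is a bi-Lipschitz
conformal map of the upper half-plane onto the region above the graph of a
smooth function $g$. We have $|g|+|g'|\le3\eta$, and $g'$ has modulus of
continuity at most $C_0\omega$, with $C_0$ an absolute constant.

The function $h={\rm Im}\,F^{-1}$ is harmonic, smooth up to the graph, and zero
on it. It satisfies $|\grad h|\le\frac43$ and
$|\grad^2h|\circ F\ge\frac12|F''|$. For the rectangle
$\mathcal R=(s,s+2\pi/\lambda_{i_0})\times(0,1/\lambda_{i_0})$, with any real
$s$, orthogonality of the exponentials gives
\begin{equation}\label{big}
\int_{F(\mathcal R)}|\grad^2h|^2\ge c\int_{\mathcal R}|F''|^2
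\ge\frac{c'}{\lambda_{i_0}}\sum_{i=i_0}^{i_1}\lambda_ia_i^2,
\end{equation}
where $c,c'>0$ are absolute.

\medskip\noindent{\bf The domain.}
For $j\ge1$ let $y_j=2^{-j}e_1$ and $d_j=2^{-j-2}$. Choose a smooth cutoff
$\zeta_j(x')$ with values in $[0,1]$, supported in $|x'-y_j|<d_j$ and equal to
$1$ for $|x'-y_j|\le d_j/2$. These supports are disjoint. Choose also
$\theta_j\in C_c^\infty(B(y_j,d_j/2))$ equal to $1$ on $B(y_j,d_j/4)$. Regard
$g$ as a function of $x_1$ and $h$ as a function of $(x_1,x_N)$, and take
$s=2^{-j}$ in the definition of $\mathcal R$.

First fix $i_0=i_0(j)$ so large that, for every $i_1$,
\begin{itemize}
\item $\|\zeta_jg\|_{C^1}\le2^{-j}$;
\item $\grad(\zeta_jg)$ has modulus of continuity at most $(C_0+1)\omega$;
\item $F(\mathcal R)$ lies within distance $d_j/8$ of $(2^{-j},0)$.
\end{itemize}
Let $\psi_j=\theta_jh$ on $\{x_N>g(x_1)\}$. Since
$\lap\psi_j=2\grad\theta_j\cdot\grad h+h\lap\theta_j$, the right side of
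\eqref{goal} is bounded independently of $i_1$. By \eqref{big} and \eqref{lac},
the left side tends to infinity with $i_1$. Fix $i_1=i_1(j)$ so that
\eqref{goal} holds, and call the resulting graph function $g_j$.

As the supports are disjoint, $\varphi=\sum_j\zeta_jg_j$ is $C^1$, and its
gradient has modulus of continuity at most $2(C_0+1)\omega$. Take a smooth
bounded domain that agrees with $\{x_N>0\}$ in the cube $(-2,2)^N$, and replace
its part in that cube by $\{x_N>\varphi(x')\}$. The new domain $\Omg$ has
$C^{1,\omega}$ boundary, and each $\psi_j$ belongs to $H^2\cap H^1_0(\Omg)$.
$\square$

\subsection{Proof of Theorem~\ref{T.C2a}}
Use coordinates $(x,y)$ in the plane. For $\uu=(U,0)$ we have
$\lap\uu-\grad\div\uu=(U_{yy},-U_{xy})$. For any $q\in H^1(\Omg)$, the
inequality $\|\grad\ps\|^2\ge2\ip{\grad\ps,\grad q}-\|\grad q\|^2$ gives
\begin{equation}\label{Jdef}
\|\grad\ps\|^2-\tfrac12\|\lap\uu\|^2\ge J(U,q):=
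\int2(U_{yy}q_x-U_{xy}q_y)-|\grad q|^2-\tfrac12(\lap U)^2 .
\end{equation}
We take a pair with $J=0$ in the half-plane, and show that a suitable convex
bending of the boundary makes $J$ positive.

Choose a real $v\in C_c^\infty(1,2)$, not identically zero, with $\int v=0$.
Define real functions $q,G,U$ on $\{y\ge0\}$ by
\[
q+\ii G=\ii\int v(\xi)e^{\ii\xi(x+\ii y)}\,d\xi,\qquad U=yG .
\]
They decay rapidly together with all derivatives. We have $q_x=G_y$,
$q_y=-G_x$ and $\lap U=2q_x$. In the half-plane
$\int q_x^2=\frac12\int|\grad q|^2$, and
\[
\int U_{yy}q_x-U_{xy}q_y=-\int_{y=0}GG_y\,dx=\int|\grad q|^2 .
\]
Hence $J(U,q)=0$ there.

Let $\phi$ be smooth with $\phi'$ and $\phi''$ bounded. Transfer $U$ and $q$ to
the region $\{y>\eps\phi(x)\}$ by composing them with
$(x,y)\mapsto(x,y-\eps\phi(x))$. The first term of $J$ is a Jacobian and does
not change. So $J=\eps J'+O(\eps^2)$, with a constant depending on $\phi$ only
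through the bounds on $\phi'$ and $\phi''$, where
\[
J'=\int_{y>0}2\phi'q_xq_y+\lap U\,(2\phi'U_{xy}+\phi''U_y).
\]
Substitute $U_y=G+yq_x$ and $U_{xy}=-q_y+yq_{xx}$. The terms containing the
factor $y$ cancel after integrating by parts in $x$, which leaves
$J'=\int-2\phi'q_xq_y+2\phi''GG_y$. Since $q$ is harmonic,
$2\pa_y(q_xq_y)=\pa_x(q_y^2-q_x^2)$. Integrating by parts in $y$ and then in
$x$, we arrive at
\[
J'=\int_\R\phi''(x)\,\ell(x)\,dx,\qquad
\ell(x)=\int_0^\infty y\,(q_x^2-q_y^2)\,dy-G(x,0)^2 .
\]
At $x=0$ we have $G(0,0)=\int v=0$ and $q_y(0,y)=0$, while
$q_x(0,y)=-\int\xi v(\xi)e^{-\xi y}d\xi$ is not identically zero. Thus
$\ell(0)>0$, and we can fix $\sigma\in C_c^\infty(-1,1)$ with $\sigma\ge0$ and
$c:=\int\sigma\ell>0$.

For $j\ge1$ put $x_j=2^{-j}$ and $r_j=(x_j/4)^2$. The intervals
$|x-x_j|\le\sqrt{r_j}$ are disjoint. Define $\varphi$ by
\[
\varphi(0)=\varphi'(0)=0,\qquad
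\varphi''(x)=\sum_jr_j^\alpha\,\sigma\Big(\frac{x-x_j}{r_j}\Big).
\]
This function is convex and $C^{2,\alpha}$. Complete its graph over $[-1,1]$ to
the boundary of a bounded convex domain $\Omg$, smooth away from the origin. On
the $j$th interval,
\[
\varphi(x)=r_j\,\eps_j\,\phi_j\Big(\frac{x-x_j}{r_j}\Big),\qquad
\eps_j=r_j^{1+\alpha},
\]
where $\phi_j''=\sigma$ and $\phi_j'$ is bounded uniformly in $j$.

Multiply $U$ and $q$ by $\zeta(\sqrt{r_j}\,x,\sqrt{r_j}\,y)$, where $\zeta$ is
a fixed cutoff supported in the unit disc and equal to $1$ near $0$. Call the
results $\tilde U$ and $\tilde q$. For large $j$, define on $\Omg$
\[
U_j=r_j\,\tilde U\Big(\frac{x-x_j}{r_j},\frac{y-\varphi(x)}{r_j}\Big),\qquad
q_j=\tilde q\Big(\frac{x-x_j}{r_j},\frac{y-\varphi(x)}{r_j}\Big).
\]
Then $U_j\in H^2\cap H^1_0(\Omg)$. The rescaling leaves $J$ invariant, and by
rapid decay the cutoff changes it by $O(r_j^2)$. Therefore
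\[
J(U_j,q_j)=c\,r_j^{1+\alpha}+O(r_j^2),\qquad\|\grad U_j\|^2=O(r_j^2).
\]
Since $\alpha<1$, inequality \eqref{Jdef} shows that \eqref{est} cannot hold
with $\beta=\frac12$. $\square$

\section{Unconditional stability in $C^{1,\omega}$ domains}\label{S.stab}

Theorem~\ref{T.rough}(i) supplies both facts about the domain on which the
stability proof of \cite{LLPa} rests: $H^2$ regularity, and \eqref{est} with
$\beta<1$. So that proof extends to rough boundaries, and we recall it briefly.
The scheme, with explicit pressure and convection, is
\begin{equation}\label{scheme}
\frac{\uu^{n+1}-\uu^n}{\Dt}-\nu\lap\uu^{n+1}
=\PP(\ff^n-\uu^n\cdot\grad\uu^n)-\nu\grad\ps(\uu^n),\qquad
\uu^{n+1}|_\Gam=0,
\end{equation}
where $\ff^n$ is the mean of $\ff$ over $(n\Dt,(n+1)\Dt)$.

\begin{theorem}\label{T.stab}
Let $N=2$ or $3$, and let $\Omg$ be as in Theorem~\ref{T.rough}(i). Suppose
$\uu^0\in\uspace$ and $\ff\in L^2(0,T;L^2(\Omg,\R^N))$, and set
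\[
M_0=\|\grad\uu^0\|^2+\nu\Dt\|\lap\uu^0\|^2+\int_0^T\|\ff\|^2 .
\]
There are $T^*>0$ and $M_1$, depending only on $\Omg$, $\nu$ and $M_0$, such
that
\[
\max_{k\le n}\|\grad\uu^k\|^2+\sum_{k=0}^n\|\lap\uu^k\|^2\Dt\le M_1
\qquad\mbox{whenever }n\Dt\le\min(T,T^*).
\]
\end{theorem}

\pf Each $\uu^n$ lies in $H^2\cap H^1_0$ by Theorem~\ref{T.rough}(i). Pairing
\eqref{scheme} with $-2\lap\uu^{n+1}$ and using Young's inequality, we get
\[
\frac{\|\grad\uu^{n+1}\|^2-\|\grad\uu^n\|^2}{\Dt}
+\frac{7\nu}8\|\lap\uu^{n+1}\|^2
\le\frac8\nu\|\ff^n-\uu^n\cdot\grad\uu^n\|^2+\nu\|\grad\ps(\uu^n)\|^2 .
\]
Apply \eqref{est} with $\beta=\frac58$. By H\"older's and Sobolev's
inequalities,
\[
\|\uu\cdot\grad\uu\|^2\le C\|\grad\uu\|^3\|\lap\uu\|
\le\frac{\nu^2}{128}\|\lap\uu\|^2+C\|\grad\uu\|^6 .
\]
So $z_n=\|\grad\uu^n\|^2+\frac78\nu\Dt\|\lap\uu^n\|^2$ satisfies
\[
z_{n+1}+\tfrac18\nu\Dt\|\lap\uu^n\|^2\le z_n+C\Dt\,(\|\ff^n\|^2+z_n+z_n^3).
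\]
Let $A=(1+C)M_0+1$, and choose $T^*$ with $CT^*(2A+8A^3)\le A$. Summation and
induction on $n$ give
$z_n+\frac18\nu\sum_{k<n}\|\lap\uu^k\|^2\Dt\le2A$ as long as
$n\Dt\le\min(T,T^*)$. $\square$

\appendix
\section{Uniform bounds for a regularized distance}

We prove Lemma~\ref{L.rho} by Whitney's extension method \cite[Ch.~VI]{St}.
For $y,y'\in\Gam$, the $C^{1,\omega}$ hypothesis gives
\begin{equation}\label{whit}
|\nn(y)-\nn(y')|\le C\omega(|y-y'|),\qquad
|\nn(y)\cdot(y-y')|\le C|y-y'|\,\omega(|y-y'|).
\end{equation}
Let $\{\theta_\iota\}$ be a Whitney partition of unity on $\Omg$. Its supports
have bounded overlap and diameters comparable to their distance from $\Gam$,
and $|\grad^j\theta_\iota|\le C\Phi^{-j}$ for $j\le2$. Let $y_\iota\in\Gam$ be a
point closest to the support of $\theta_\iota$. Put
\[
\ell_y(x)=\nn(y)\cdot(y-x),\qquad
\rho_0=\sum_\iota\theta_\iota\,\ell_{y_\iota}.
\]

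Fix $x\in\Omg$ and a nearest point $y\in\Gam$, so that $\ell_y(x)=\Phi(x)$. If
$x$ lies in the support of $\theta_\iota$, then $|y-y_\iota|\le C\Phi(x)$. By
\eqref{whit} and the concavity of $\omega$, at the point $x$ we have
\[
|\ell_{y_\iota}-\ell_y|\le C\Phi\,\omega(\Phi),\qquad
|\grad\ell_{y_\iota}-\grad\ell_y|\le C\omega(\Phi).
\]
Differentiating
$\rho_0=\ell_y+\sum_\iota\theta_\iota(\ell_{y_\iota}-\ell_y)$ with $y$ held
fixed, we find at $x$ that
\[
|\rho_0-\Phi|\le C\Phi\,\omega(\Phi),\qquad
|\grad\rho_0+\nn(y)|\le C\omega(\Phi),\qquad
|\grad^2\rho_0|\le C\omega(\Phi)/\Phi .
\]
Let $\zeta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ near $\Gam$
and supported where $\rho_0\ge\frac12\Phi$ and $|\grad\rho_0|\ge\frac12$. Set
\[
\rho=\zeta\rho_0+1-\zeta,\qquad \mm=-\zeta\,\frac{\grad\rho_0}{|\grad\rho_0|}.
\]
Then (a) and (b) hold for small $t_0$. Furthermore
$|\grad\mm|^2\le Cw(\Phi)$, where $w(s)=(\omega(s)/s)^2$ is non-increasing.

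To prove (c), cover $\Gam$ by finitely many coordinate cylinders in which
\[
\Omg=\{x_N>\varphi(x')\},\qquad \pa_N\rho>0,\qquad
\Phi\ge c\,(x_N-\varphi(x')).
\]
Decrease $t_0$ if necessary. For $0\le t\le t_0$, each vertical segment of a
cylinder then meets $\Omg^t$ in a single interval $L$, whose length is bounded
below. For almost every such $L$,
\[
\sup_L|v|^2\le C\int_L(|v|^2+|\pa_Nv|^2),\qquad
\int_{L\cap\{\Phi<s\}}w(\Phi)\le C\int_0^sw .
\]
For small $s$ the cylinders cover $\{\Phi<s\}$. Integrating over $x'$, and
using $w(\Phi)\le w(s)$ on the rest of $\Omg^t$, we obtain
\[
\int_{\Omg^t}|\grad\mm|^2|v|^2\le
C\Big(\int_0^sw\Big)\|v\|_{H^1(\Omg^t)}^2+Cw(s)\|v\|_{L^2(\Omg^t)}^2,
\]
with $C$ independent of $s$ and $t$. By \eqref{dini}, $\int_0^sw\to0$ as
$s\to0$. This proves (c). $\square$

\end{document}
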